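\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\AF}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}[1]{\frac{1}{#1}}
\newcommand{\etal}{\textit{et al.}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Non-Euclidean Approximate Nearest Neighbor Searching\\ by Table Lookup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abdelkader, Arya, da Fonseca, and Mount proved that in fixed dimension $d$, $\eps$-approximate nearest-neighbor queries among $n$ sites can be answered in $O(\log(n/\eps))$ time with $O(n\log(1/\eps)/\eps^{d/2})$ space, both for fat, smooth scaling distances and for admissible Bregman divergences. Their proof rests on an optimal ray-shooting structure for convex polytopes, built from Macbeath regions, and on approximate Voronoi diagrams.

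We give a short, self-contained proof that needs neither. The ray-shooting structure is replaced by an array indexed by a uniform grid of spacing about $\sqrt{\eps}$, which is probed $O(\log(1/\eps))$ times by a cutting-plane search. Near and far sites are then treated by a single argument in homogeneous coordinates. As a by-product, the space drops to $O(n/\eps^{d/2})$, matching the best bound known for the Euclidean metric at this query time.
\end{abstract}

\section{Introduction} \label{s:intro}

Let $S$ be a set of $n$ points in $\RE^d$, called \emph{sites}, where $d$ is a constant, and let each site $p$ have a distance function $f_p$. An \emph{$\eps$-approximate nearest-neighbor} ($\eps$-ANN) query gives a point $q$ and asks for a site $p$ with $f_p(q) \le (1+\eps)\min_{p' \in S} f_{p'}(q)$. We are interested in how little space suffices for query time $O(\log\frac{n}{\eps})$.

For the Euclidean metric, Har-Peled's approximate Voronoi diagram (AVD) uses roughly $n/\eps^d$ space~\cite{Har01}. Arya, da Fonseca, and Mount lowered this to $O(n/\eps^{d/2})$ by means of an optimal structure for approximate ray shooting in convex polytopes~\cite{AFM17}. Har-Peled and Kumar handled far more general distance functions, with a larger dependence on $\eps$~\cite{HaK15}. Abdelkader {\etal}~\cite{AAFM} then came within a factor of $\log\inv\eps$ of the Euclidean bound for the two families below, by reducing them to the structure of~\cite{AFM17}.

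That structure is the deepest ingredient of their proof, and it has since been streamlined. Abdelkader and Mount recast it in terms of Delone sets~\cite{AbM18}, and later derived its size from the volume entropy theorem for Hilbert geometries~\cite{AbM24}. In the Euclidean case they also removed the lifting and ray-shooting steps~\cite{AbM25}. All of these versions cover space by ellipsoids derived from Macbeath regions, and need a substantial theorem of convex geometry to count them. Our purpose is to show that a uniform grid is enough.

\begin{description}
\item[Scaling Distance Functions:] Each site $p$ has its own convex body $K_p$, with the origin in its interior, and $f_p(q) = g_p(q-p)$, where $g_p(u) = \min\{r \ge 0 : u \in rK_p\}$ is the \emph{gauge} of $K_p$. As in~\cite{AAFM}, a body $K$ is \emph{centrally $\gamma$-fat} if it is nested between two origin-centered balls whose radii have ratio at least $\gamma$. It is \emph{$\sigma$-smooth} if each of its boundary points lies on a ball of diameter $\sigma\diam(K)$ contained in $K$. Examples are multiplicatively weighted Euclidean distances, with arbitrary weights, and Mahalanobis distances of bounded condition number.%
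\footnote{Weighted $\ell_k$ distances qualify for constant $k \ge 2$. For $1<k<2$ and $d \ge 2$, no ball inside the $\ell_k$ ball touches its boundary on a coordinate axis. These norms are listed as examples in~\cite{AAFM}, but they do not satisfy the hypothesis of the theorem, there or here.}
\end{description}

\begin{theorem}[Scaling Distances] \label{thm:scaling}
Fix $0 < \gamma,\sigma \le 1$. Let $S$ be a set of $n$ sites in $\RE^d$, each with a centrally $\gamma$-fat, $\sigma$-smooth convex body, and let $0 < \eps \le 1$. Then $\eps$-ANN queries for the resulting scaling distances can be answered with
\[
  \text{Query time: } O\Big(\log\frac{n}{\eps}\Big)
  \quad\text{and}\quad
  \text{Space: } O\Big(\frac{n}{\eps^{d/2}}\Big).
\]
\end{theorem}

\begin{description}
\item[Bregman Divergences:] Let $F$ be a strictly convex, differentiable function on an open convex set $\XX \subseteq \RE^d$ that contains the sites and the queries. Here
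\[
  f_p(q) ~=~ D_F(q,p) ~=~ F(q) - F(p) - \ang{\nabla F(p), q-p}.
\]
In~\cite{AAFM}, $D_F$ is called \emph{$\tau$-admissible} if for all $p,q \in \XX$,
\begin{equation} \label{e:admiss}
  \|\nabla F(q) - \nabla F(p)\| \, \|q-p\| ~\le~ \tau D_F(q,p)
\end{equation}
and $\|\nabla^2 F(q)\| \, \|q-p\|^2 \le \tau^2 D_F(q,p)$. We may take $\tau \ge 1$. Only the first condition will be needed.
\end{description}

\begin{theorem}[Bregman Divergences] \label{thm:bregman}
Let $D_F$ satisfy~\eqref{e:admiss}, as every $\tau$-admissible divergence does. For any $n$ sites in $\XX$ and any $0 < \eps \le 1$, $\eps$-ANN queries for $D_F$ can be answered with
\[
  \text{Query time: } O\Big(\log\frac{\tau n}{\eps}\Big)
  \quad\text{and}\quad
  \text{Space: } O\Big(\frac{\tau^d n}{\eps^{d/2}}\Big).
\]
\end{theorem}

These are Theorems~1.1 and~1.2 of~\cite{AAFM}, including the dependence on $\tau$, with the factor $\log\inv\eps$ removed from the space. Like the originals, they assert that the data structures exist and make no claim about preprocessing time.

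\subsection{Methods}

The first idea concerns the lower envelope of affine functions. Dudley~\cite{Dud74} approximated a convex body by projecting a $\sqrt\eps$-dense set of points onto it. The analogue for functions is to apply the proximal map~\cite{Min62,Mor65} to a grid. This produces few enough functions, but gives no evident way of finding the right one for a query. We observe that a wrong table entry always reveals a halfspace containing a right one. Any cutting-plane method can therefore search the table. We use the simplex variant of Yamnitsky and Levin~\cite{YaL82}. Cutting planes have been used to \emph{compute} Dudley's projections~\cite{CAG25}, but we know of no earlier use of them to search a stored table of such projections.

The second idea concerns the reduction to affine functions. As in the AVD of~\cite{AMM09}, we divide space into cells, each of which sees an outer set of sites and a tight inner cluster. In~\cite{AAFM} the cluster is made so tight that it can be collapsed to a point, which costs the factor $\log\inv\eps$ and a separate perturbation argument for each family of distances. Queries for scaling distances are then projected onto a cube around that point. We keep this projection, but record the reciprocal of the distance to the cluster as one more coordinate. The inner cluster then behaves exactly like the outer set, and a constant separation suffices.

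The remaining ingredients are borrowed. For scaling distances we subtract a common quadratic, which is the \emph{convexification} of~\cite{AAFM}. For Bregman divergences this is unnecessary, since the difference of two distance functions is already affine~\cite{BNN10}. Apart from supporting hyperplanes and Carath\'eodory's theorem, everything we use is proved below.

\medskip

Section~\ref{s:prelim} fixes notation and states two standard tools. Section~\ref{s:table} presents the table and its search. Sections~\ref{s:scaling} and~\ref{s:bregman} prove Theorems~\ref{thm:scaling} and~\ref{thm:bregman}, respectively. Section~\ref{s:deferred} contains the proofs of the standard tools and a note on the model of computation.

\section{Preliminaries} \label{s:prelim}

\subsection{Definitions and Notation}

We write $\|\cdot\|$ for the Euclidean norm and $B(c,r)$ for the closed Euclidean ball. An affine function $a(x) = \ang{s,x}+b$ is identified with the point $(s,b) \in \RE^{d+1}$, and its \emph{slope} is $\|s\|$. A \emph{dyadic cube} has the form $\prod_i [k_i 2^j, (k_i+1)2^j)$ for integers $j,k_1,\ldots,k_d$. Two dyadic cubes are either nested or disjoint. For a cube $Q$, let $3Q$ be the closed concentric cube with three times the side length.

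Hidden constants depend only on $d$, $\gamma$, and $\sigma$. We assume without loss of generality that $\eps \le 1/2$. We work in the real RAM, where a distance $f_p(q)$ is evaluated in constant time. For convenience we index arrays by rounding real numbers. Section~\ref{s:model} shows that ordinary integer arithmetic on $O(\log\inv\eps)$-bit words does equally well.

\subsection{Cutting Planes and Point Location}

The first tool is due to Yamnitsky and Levin~\cite{YaL82}, and the second is the familiar centroid decomposition of a quadtree (see, e.g., \cite{AMNSW98}). Both are proved in Section~\ref{s:deferred}.

\begin{lemma} \label{l:cut}
Given a $d$-simplex $\Delta$ with centroid $c$ and a vector $v \ne 0$, one can compute in $O(1)$ time a $d$-simplex that contains $\{w \in \Delta : \ang{v,w-c} \ge 0\}$ and whose volume is at most $e^{-1/(4d^3)}$ times that of $\Delta$.
\end{lemma}

\begin{lemma} \label{l:locate}
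Any $m$ dyadic cubes can be stored in $O(m)$ space so that the smallest one containing a query point, if there is one, can be found in $O(1+\log m)$ time.
\end{lemma}

\section{Searching a Lower Envelope by Table Lookup} \label{s:table}

The following lemma takes the place of the ray-shooting structure.

\begin{lemma}[Table Lookup] \label{l:table}
Let $Y \subset \RE^d$ have diameter at most $\rho$, and let $\AF$ be a nonempty compact set of affine functions of slope at most $L$. There is a table of size $O(1/\eps^{d/2})$ from which, given $x \in Y$, one can list in $O(\log\inv\eps)$ time some members of $\AF$, at least one of which satisfies
\[
  a(x) ~\le~ \min_{a' \in \AF} a'(x) + \eps L \rho.
\]
\end{lemma}

\begin{proof}
If $L\rho = 0$, one member of $\AF$ is best for all of $Y$. Otherwise, by translating and scaling, we may assume that $Y \subseteq B(0,1)$ and $L = \rho = 1$. Let $\delta = \sqrt\eps$.

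\emph{The table.} There is one entry for each point $y \in B(0,4)$ of the grid $(\delta/d)\mathbb{Z}^d$, so there are $O(1/\eps^{d/2})$ entries. Let $a_y = (s_y,b_y)$ minimize $b + \ang{s,y} + \|s\|^2/2$ over the compact convex set $\conv(\AF)$, and let $z_y = y + s_y$. At the minimizer, the directional derivative towards any $a = (s,b) \in \AF$ is nonnegative. This reads $b - b_y + \ang{s - s_y, z_y} \ge 0$, that is,
\begin{equation} \label{e:opt}
  a_y(z_y) ~\le~ a(z_y) \qquad\text{for all $a \in \AF$.}
\end{equation}
By Carath\'eodory's theorem, $a_y$ is a convex combination of at most $d+2$ members of $\AF$. The entry stores these members and the point $z_y$. For any $x$, one of the stored members has value at most $a_y(x)$ at $x$.

\emph{The search.} Start with a fixed simplex containing $B(0,3)$, and repeat the following for $N$ rounds. Let $c$ be the centroid of the current simplex. If $\|c\| > 3$, set $v = -c$. Otherwise round $c$ to a grid point $y$ with $\|y-c\| \le \delta$, list the members stored at $y$, and set $v = x - z_y$. If $v = 0$, stop. If not, replace the simplex using Lemma~\ref{l:cut}.

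\emph{Correctness.} Let $a^* = (s^*,b^*) \in \AF$ have the least value at $x$. Put $y^* = x - s^*$ and $B^* = B(y^*,\delta) \subseteq B(0,3)$. Suppose that the search fails, so that $a_y(x) - a^*(x) > \delta^2$ for every entry $y$ that it probes. We claim that in every round $\ang{v,w-c} > 0$ for all $w \in B^*$. This is clear when $\|c\| > 3$. Otherwise, by~\eqref{e:opt} and the identity $s_y - s^* = y^* - y - v$,
\[
  a_y(x) - a^*(x) ~\le~ \ang{s_y - s^*, x - z_y} ~=~ \ang{v, y^* - y} - \|v\|^2 .
\]
Since $w$ is within $\delta$ of $y^*$ and $c$ is within $\delta$ of $y$,
\begin{equation} \label{e:cut}
  \ang{v,w-c}
  ~\ge~ a_y(x) - a^*(x) + \|v\|^2 - 2\delta\|v\|
  ~\ge~ a_y(x) - a^*(x) - \delta^2 ~>~ 0 .
\end{equation}
So the search never stops early, and every simplex contains $B^*$, whose volume is $\Omega(\delta^d)$. But the volume falls by a constant factor in each round. For a suitable $N = O(\log\inv\eps)$ this is a contradiction.
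\end{proof}

In our applications each member of $\AF$ is labeled with a site. We evaluate the distance from the query to every listed site and keep the closest.

\section{ANN Queries for Scaling Distances} \label{s:scaling}

We begin with a reduction that depends only on the positions of the sites, and which will serve for Bregman divergences too. We then bound a gauge from above by quadratics, and finally apply Lemma~\ref{l:table}.

\subsection{Cells and Charts} \label{s:charts}

The next lemma is a constant-factor version of the separation property of~\cite{AMM09}. We derive it from the farthest-point ordering of Gonzalez~\cite{Gon85}.

\begin{lemma}[Separation] \label{l:separation}
One can mark $O(n)$ dyadic cubes so that the following holds for every $q \in \RE^d$. Let $Q$ be the smallest marked cube containing $q$, or $Q = 3Q = \RE^d$ if there is none. Then $\|q-a\|_\infty \ge 2\|a-b\|_\infty$ for all sites $a,b \in 3Q$.
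\end{lemma}

\begin{proof}
All distances in this proof are in the $\ell_\infty$ norm. Order the sites $p_1,\ldots,p_n$ so that each $p_j$ is a site farthest from $\{p_1,\ldots,p_{j-1}\}$, and let $r_j$ be its distance from this set. Then $\infty = r_1 \ge r_2 \ge \cdots \ge r_n$. For each $j \ge 2$, mark the $O(1)$ dyadic cubes that have side length in $(r_j/12, r_j/6]$ and come within distance $12 r_j$ of $p_j$.

Let $a,b \in 3Q$ be sites at distance $\ell > 0$, and let $k$ be the last index with $r_k \ge \ell/3$. Then $a$ and $b$ are at distance less than $\ell/3$ from points $a'$ and $b'$ of $\{p_1,\ldots,p_k\}$, respectively. These two points are distinct and less than $2\ell$ apart. The later of them, $p_j$, therefore has $\ell/3 \le r_j < 2\ell$, and it is within $2\ell$ of $a$.

If $q$ were within $2\ell$ of $a$, it would be within $4\ell \le 12 r_j$ of $p_j$. It would then lie in a marked cube of side at most $r_j/6 < \ell/3$. But $a,b \in 3Q$, so $Q$ has side at least $\ell/3$. This contradicts the choice of $Q$.
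\end{proof}

Let $W$ be a set of query points and $P$ a nonempty set of sites. A \emph{chart} for $(W,P)$ consists of a one-to-one map $x : W \to [-4d,4d]^d$ and a function $t : W \to (0,\infty)$, such that for each $p \in P$ there is a $1$-Lipschitz affine map $w_p : \RE^d \to \RE^d$ with
\begin{equation} \label{e:chart}
  t(q)\,(q-p) ~=~ w_p(x(q))
  \quad\text{and}\quad
  \|w_p(x(q))\| ~\ge~ 1
  \qquad\text{for all $q \in W$.}
\end{equation}

\begin{lemma}[Charts] \label{l:charts}
There are $O(n)$ charts and a structure of size $O(n)$ with the following property. Given $q$, it finds in $O(\log n)$ time at most two charts whose domains contain $q$, the coordinates $x(q)$ in each, and at most one further site. This site and the site sets of these charts together make up $S$.
\end{lemma}

\begin{proof}
Find the cube $Q$ of Lemma~\ref{l:separation} using Lemma~\ref{l:locate}. Let $W$ be the set of all queries that lead to this $Q$. We cover the two parts of $S$ as follows, skipping a part if it is empty.

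\emph{Outer sites, $P = S \setminus 3Q$.} If $Q$ has a corner $c$ and side $s$, take $x = (q-c)/s$, $t = 1/s$, and $w_p(x) = x + (c-p)/s$. Since $\|q-p\| \ge s$, this is a chart.

\emph{Inner sites, $P = S \cap 3Q$.} If $P$ is a single site, store it. Otherwise let $a,b \in P$ realize the $\ell_\infty$ diameter of $P$. Translate and scale so that $a = 0$ and this diameter is $1$. (Scaling is absorbed by $t$.) Then $\|p\|_\infty \le 1$ for $p \in P$, and $\|q\|_\infty \ge 2$ for $q \in W$ by Lemma~\ref{l:separation}. Split $W$ into $2d$ parts according to which of $\pm q_1,\ldots,\pm q_d$ is largest. By symmetry, consider the part where $q_d = \|q\|_\infty$, and take
\[
  x = \frac{4d}{q_d}\,(q_1,\ldots,q_{d-1},1), \qquad
  t = \frac{2}{q_d}, \qquad
  w_p(x) = \frac{(x_1,\ldots,x_{d-1},4d) - x_d\, p}{2d}.
\]
Then $w_p(x) = t(q-p)$, and its last coordinate is $2(1 - p_d/q_d) \ge 1$. The Lipschitz constant of $w_p$ is at most $(1+\sqrt d)/(2d) \le 1$.

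Each $Q$ contributes at most $2d+1$ charts. For each we store only the $O(1)$ numbers defining $x$.
\end{proof}

It thus suffices to answer $\eps$-ANN queries within one chart. Let $Y = x(W)$. Regarding $q$ and $t$ as functions of $x \in Y$, define
\[
  \varphi_p(x) ~=~ t\, f_p(q)
  \qquad\text{and}\qquad
  \Phi(x) ~=~ \min_{p \in P} \varphi_p(x).
\]
The factor $t$ is common to all sites, so our task is to find $p \in P$ with $\varphi_p(x) \le (1+\eps)\Phi(x)$.

\subsection{A Quadratic Upper Bound}

\begin{lemma} \label{l:gauge}
Let $g$ be the gauge of a centrally $\gamma$-fat, $\sigma$-smooth body $K$, and let $C = 4/(\sigma\gamma^4)$. For each $u$ with $\|u\| \ge 1$ there is a vector $m$ with $\|m\| \le 1/\gamma$ such that
\[
  g(u+v) ~\le~ g(u)\big(1 + \ang{m,v} + C\|v\|^2\big)
  \qquad\text{for all $v \in \RE^d$.}
\]
\end{lemma}

\begin{proof}
Scaling $K$ does not affect the claim, so assume that $B(0,\gamma) \subseteq K \subseteq B(0,1)$. Then $\|w\| \le g(w) \le \|w\|/\gamma$ for all $w$. It suffices to prove the inequality for $u \in \partial K$, since if $\|u\| \ge 1$, then $g(u) \ge 1$ and we can apply that case to $u/g(u)$ and $v/g(u)$.

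So let $u \in \partial K$. It lies on the boundary of a ball $B \subseteq K$ of radius $r \ge \sigma\gamma$. Let $\nu$ be the outer unit normal of $B$ at $u$. A hyperplane supporting $K$ at $u$ also supports $B$, so its normal is $\nu$, and hence $\ang{\nu,u} \ge \gamma$. Put $m = \nu/\ang{\nu,u}$ and $\lambda = 1 + \ang{m,v}$. We must show that $g(u+v) \le \lambda + C\|v\|^2$.

If $\|v\| > \gamma/2$, subadditivity gives $g(u+v) \le 1 + \|v\|/\gamma \le \lambda + 2\|v\|/\gamma \le \lambda + 4\|v\|^2/\gamma^2$. Otherwise $\lambda \ge 1/2$. Write $u+v = \lambda u + w$, where $w = v - \ang{m,v}u$ is orthogonal to $\nu$ and $\|w\| \le 2\|v\|/\gamma$. The distance from $u+v$ to the ball $\lambda B \subseteq \lambda K$ is $\sqrt{\lambda^2r^2 + \|w\|^2} - \lambda r \le \|w\|^2/r$. By subadditivity, $g(u+v) \le \lambda + \|w\|^2/(r\gamma) \le \lambda + C\|v\|^2$.
\end{proof}

\subsection{The Data Structure}

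Fix a chart. Gauges are positively homogeneous, so $\varphi_p(x) = g_p(w_p(x))$. Let $z \in Y$, and let $p$ attain $\Phi(z)$. Apply Lemma~\ref{l:gauge} with $u = w_p(z)$ and $v = w_p(x) - w_p(z)$. Since $w_p$ is affine and $1$-Lipschitz, there is a vector $m_z$ of length at most $1/\gamma$ with
\begin{equation} \label{e:quad}
  \varphi_p(x) ~\le~ \Phi(z)\big(1 + \ang{m_z,x-z} + C\|x-z\|^2\big)
  \qquad\text{for all $x \in Y$.}
\end{equation}
As $Y \subseteq [-4d,4d]^d$, this shows that $\Phi(x) = O(\Phi(z))$ for all $x,z \in Y$. Hence $h = \sup_Y \Phi$ is finite, and $\Phi = \Omega(h)$ throughout $Y$. Define
\[
  \psi(x) = Ch\|x\|^2
  \qquad\text{and}\qquad
  a_z(x) = \Phi(z)\big(1 + \ang{m_z,x-z}\big) + Ch\big(\|z\|^2 - 2\ang{z,x}\big).
\]
The function $a_z$ is affine, its coefficients are $O(h)$, and $\psi(z) + a_z(z) = \Phi(z)$. By~\eqref{e:quad}, we have $\varphi_p \le \psi + a_z$ on $Y$.

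Let $\AF$ be the closure of $\{a_z : z \in Y\}$, which is compact. Since $P$ is finite, every $a \in \AF$ satisfies $\varphi_p \le \psi + a$ on $Y$ for some $p \in P$. Label $a$ with such a site, and build the table of Lemma~\ref{l:table} for $\AF$, with $L = O(h)$ and $\rho = O(1)$. For a query $x \in Y$, some listed function $a$, with label $p$, satisfies
\[
  \varphi_p(x) ~\le~ \psi(x) + a(x) ~\le~ \psi(x) + a_x(x) + O(\eps h)
  ~\le~ (1+O(\eps))\,\Phi(x).
\]
Dividing $\eps$ by a constant gives the required accuracy. By Lemma~\ref{l:charts}, there are $O(n)$ tables, each of size $O(1/\eps^{d/2})$, and a query searches at most two of them after $O(\log n)$ time for point location. This proves Theorem~\ref{thm:scaling}.

\section{ANN Queries for Bregman Divergences} \label{s:bregman}

We use the charts of Lemma~\ref{l:charts}, with their domains restricted to $\XX$. Cut $[-4d,4d]^d$ into a grid of $O(\tau^d)$ cubes of diameter at most $\rho = 1/(4\tau)$. Fix a chart and a grid cube, and now let $Y$ denote the part of $x(W)$ in that cube, which we may assume is nonempty. Call $p \in P$ \emph{relevant} if it attains $\Phi$ somewhere in $Y$, and let $L$ be the maximum of $\|\nabla F(p) - \nabla F(p')\|$ over relevant sites $p$ and $p'$.

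\begin{lemma} \label{l:bregman}
With this notation:
\begin{enumerate}
\item[$(i)$] For relevant $p$ and $p'$, the difference $\varphi_p - \varphi_{p'}$ agrees on $Y$ with an affine function of slope at most $L$.
\item[$(ii)$] $L\rho \le \Phi(x)$ for every $x \in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $q \mapsto D_F(q,p) - D_F(q,p')$ is affine, with gradient $G = \nabla F(p') - \nabla F(p)$. It is nonpositive at $p$ and nonnegative at $p'$, so it vanishes at $\theta p + (1-\theta)p'$ for some $\theta \in [0,1]$. It therefore equals $\ang{G, \theta(q-p) + (1-\theta)(q-p')}$. Multiplying by $t$ gives
\[
  \varphi_p(x) - \varphi_{p'}(x) ~=~ \ang{G,\, \theta w_p(x) + (1-\theta) w_{p'}(x)}.
\]
The right side is affine in $x$ with slope at most $\|G\| \le L$, which proves~(i).

For~(ii), let $x \in Y$ correspond to the query $q$, and let $p'$ attain $\Phi(x)$. If $p$ is relevant, then $\varphi_p - \varphi_{p'}$ is nonpositive somewhere in $Y$, and so $\varphi_p(x) \le \Phi(x) + L\rho$ by~(i). Using~\eqref{e:admiss} and~\eqref{e:chart},
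\[
  \|\nabla F(q) - \nabla F(p)\|
  ~\le~ \frac{\tau D_F(q,p)}{\|q-p\|}
  ~=~ \frac{\tau\varphi_p(x)}{\|w_p(x)\|}
  ~\le~ \tau\,(\Phi(x) + L\rho).
\]
This holds for every relevant $p$, so $L \le 2\tau(\Phi(x) + L\rho) = 2\tau\Phi(x) + L/2$ by the triangle inequality. Hence $L \le 4\tau\Phi(x)$.
\end{proof}

Fix a relevant site $p_0$, and apply Lemma~\ref{l:table} to the affine functions $\varphi_p - \varphi_{p_0}$, one for each relevant $p$. For a query $x \in Y$, some listed site has
\[
  \varphi_p(x) ~\le~ \Phi(x) + \eps L\rho ~\le~ (1+\eps)\,\Phi(x).
\]
There are $O(\tau^d n)$ tables in all. A query finds its charts in $O(\log n)$ time, finds its grid cube in each by binary search in $O(1+\log\tau)$ time, and searches at most two tables. This proves Theorem~\ref{thm:bregman}.

\section{Deferred Details} \label{s:deferred}

\subsection{On Cutting a Simplex}

\begin{proof}[Proof of Lemma~\ref{l:cut}]
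Let $u_0,\ldots,u_d$ be the vertices, with $u_0$ extreme in direction $v$. Let $\eta(w) = \ang{v,w-c}/\ang{v,u_0-c}$ and $\eta_i = \eta(u_i)$. Then $\eta_0 = 1$, each $\eta_i \le 1$, and $\sum_{i \ge 1} \eta_i = -1$, so $|\eta_i| \le d$. Put $\theta = 1/(2d^3)$. The new simplex has vertices $u_0$ and $u_0 + (u_i - u_0)/(1 - \theta\eta_i)$ for $i \ge 1$.

Let $w = \sum_{i \ge 0} \lambda_i u_i$ be a convex combination with $\eta(w) \ge 0$. For $i \ge 1$, its new barycentric coordinates are $\lambda_i(1 - \theta\eta_i) \ge 0$. They sum to $1 - (1-\theta)\lambda_0 - \theta\eta(w) \le 1$, so $w$ lies in the new simplex. Since $\ln(1+s) \ge s - s^2$ for $|s| \le 1/2$, the volume is divided by
\[
  \prod_{i \ge 1} (1 - \theta\eta_i) ~\ge~ \exp(\theta - \theta^2 d^3) ~=~ e^{1/(4d^3)}. \qedhere
\]
\end{proof}

\subsection{On Point Location}

\begin{proof}[Proof of Lemma~\ref{l:locate}]
The case $m \le 1$ is trivial. Otherwise let $R$ be a smallest dyadic cube containing at least $m/2^{d+1}$ of the given cubes. It exists because some orthant contains $m/2^d$ of them. Each of the $2^d$ children of $R$ contains fewer than $m/2^{d+1}$, so $R$ contains at most $(m+1)/2 \le 3m/4$.

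If $q \notin R$, recurse on the cubes not contained in $R$. If $q \in R$, recurse on those contained in $R$. Should none of these contain $q$, return the smallest given cube that contains $R$, if any, which is precomputed. The resulting binary tree has $m$ leaves and depth $O(\log m)$.
\end{proof}

\subsection{On the Model of Computation} \label{s:model}

The only step that rounds a real number is the table probe in Lemma~\ref{l:table}, and this can be avoided. Take $1/\delta$ to be an integer exceeding a suitable constant. Round the query $x$, the stored points $z_y$, and the vertices of every simplex to the grid $(\delta^2/d)\mathbb{Z}^d$, moving each point by at most $\delta^2$. For $x$ this is done once, by binary search, in $O(\log\inv\delta)$ time.

The vector $v$ changes by at most $2\delta^2$, and $\|w-c\| \le 6$ in~\eqref{e:cut}. So no cut removes a point of $B^*$ until an entry with error at most $13\delta^2$ has been probed. If a simplex contains $B(y^*,r)$, its rounded version contains $B(y^*,r-\delta^2)$ and lies within its dilation about $y^*$ by the factor $1+\delta^2/r$. Over $O(\log\inv\delta)$ rounds, $r$ thus stays above $\delta/2$, and each round still shrinks the volume by a constant factor. The search therefore succeeds with error $13\delta^2$, and it may stop if $v$ vanishes or the simplex degenerates.

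Finally, the coordinates of the vertices grow by at most a constant factor per round. In units of $\delta^2/d$ they are integers of $O(\log\inv\delta)$ bits, and a round takes $O(1)$ integer additions, multiplications, divisions, and comparisons. Choosing $\delta = \Theta(\sqrt\eps)$ with $13\delta^2 \le \eps$ gives the same bounds as before.

\end{document}
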